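\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\fkq}{\mathfrak{q}}
\def\depth{\operatorname{depth}}
\def\Sym{\operatorname{Sym}}
\def\Tor{\operatorname{Tor}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\ol{\overline}

\title{Linear presentations and ideals of reduction number two}
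\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumashiro proved that $\ell_A(A/I)\ge \rme_0-\rme_1+\rme_2$ for an $\fkm$-primary ideal $I$ of reduction number at most two in a Cohen--Macaulay local ring. We add the optimal correction term in $\rme_3$, and we list all tuples $(\ell_A(A/I),\rme_0,\rme_1,\rme_2,\rme_3)$ that occur. We also derive the inequality from a convexity property of the Hilbert function. This leads to a description of the Hilbert functions of such ideals, exact in dimension two and up to integer multiples in higher dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

This paper asks which Hilbert coefficients and which Hilbert functions are possible for ideals of reduction number at most two. We first fix notation. Let $(A,\fkm)$ be a Cohen--Macaulay local ring of dimension $d\ge2$ with infinite residue field, $I$ an $\fkm$-primary ideal, $Q$ a minimal reduction of $I$, and $\calG(I)=\bigoplus_{n\ge0}I^n/I^{n+1}$. The {\it Hilbert function} $H(n)=\ell_A(A/I^{n+1})$ satisfies
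\begin{equation}\label{poly}
H(n)=\sum_{i=0}^d(-1)^i\rme_i\binom{n+d-i}{d-i}\qquad (n\gg0),
\end{equation}
where the integers $\rme_i$ are the {\it Hilbert coefficients} of $I$. For any function $H\colon\mathbb{Z}_{\ge0}\to\mathbb{Z}$ satisfying \eqref{poly}, we define the {\it defect function}
\[
D_H(n)=H(n)-\rme_0\binom{n+d}{d}+\rme_1\binom{n+d-1}{d-1}-\rme_2\binom{n+d-2}{d-2}
\]
and the integers
\begin{equation}\label{inv}
\delta=H(0)-\rme_0+\rme_1-\rme_2,\qquad u=\max\{0,\rme_1-\rme_0+1\},\qquad \mu=\rme_0-H(0)-u.
\end{equation}
Thus $\delta=D_H(0)$. We call $H$ {\it realizable} if it is the Hilbert function of some $I$ as above with $\dim A=d$ and $I^3=QI^2$. Our starting point is a theorem of Kumashiro.

\begin{fact}{\rm (\cite[Theorem 1.2]{K2})}\label{Kum}
If $I^3=QI^2$, then $\ell_A(A/I)\ge\rme_0-\rme_1+\rme_2$, that is, $\delta\ge0$. One has $\delta=0$ exactly when $\depth\calG(I)\ge d-1$.
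\end{fact}

Less is known when $\delta>0$. Puthenpurakal \cite[Theorem 9.1]{P} showed that $\rme_3\le0$. The case $\delta=1$ is classified in \cite[Section 3]{K1} under the assumption $\fkm I^2\subseteq QI$. Recently, Kumashiro \cite[Corollary 4.2]{K3} characterized the Sally modules of ideals of reduction number two in rings with a coefficient field: they are the images of matrices of linear forms. He deduced that many Hilbert polynomials occur, but this characterization does not tell which ones.

To state our first result, write an integer $\gamma\ge0$ in the unique form $\gamma=\binom{b+1}{2}+r$ with $0\le r\le b$, and set
\[
\varphi(\gamma)=b+\min\left\{a\ge0\ \middle|\ \tbinom{a+1}{2}\ge r\right\}.
\]
This function grows like $\sqrt{2\gamma}$, but it is not monotone:
\[
\begin{array}{c|cccccccccccccccc}
\gamma&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
\varphi(\gamma)&0&1&2&2&3&4&3&4&5&5&4&5&6&6&7&5
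\end{array}
\]
We also put $\varepsilon(\delta,\gamma)=0$ if $\delta=0$, $\varepsilon(\delta,\gamma)=1$ if $\delta>0$ and $\gamma=\binom{\delta+1}{2}$, and $\varepsilon(\delta,\gamma)=2$ otherwise.

\begin{theorem}\label{thm1}
Let $d\ge3$.
\begin{enumerate}[{\rm (a)}]
\item If $I^3=QI^2$, then $\rme_3\le0$ and
\[
\ell_A(A/I)\ \ge\ \rme_0-\rme_1+\rme_2+\varphi(-\rme_3).
\]
\item A tuple of integers $(H(0),\rme_0,\rme_1,\rme_2,\rme_3)$ comes from a realizable function if and only if, in the notation \eqref{inv},
\[
\rme_3\le0,\quad \delta\ge\varphi(-\rme_3),\quad \rme_2\ge u,\quad \mu\ge0,\quad \binom{\mu+1}{2}\ge\rme_2+\delta+\varepsilon(\delta,-\rme_3).
\]
\end{enumerate}
\end{theorem}

By taking $\rme_1=\rme_0-1\gg0$ in (b), we see that every triple $(\delta,\rme_2,\rme_3)$ with $\rme_2\ge0$, $\rme_3\le0$ and $\delta\ge\varphi(-\rme_3)$ occurs. Hence (a) is sharp for each value of $(\rme_2,\rme_3)$. For fixed $\delta$, the range of $\rme_3$ can have gaps. For instance, if $\delta=6$, the possible values of $-\rme_3$ are $0,1,\dots,13,15,16,21$.

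The second result concerns the whole Hilbert function. A sequence $(f(n))_{n\ge0}$ is {\it convex} if $f(n-1)-2f(n)+f(n+1)\ge0$ for all $n\ge1$.

\begin{theorem}\label{thm2}
Let $d\ge2$, and let $H\colon\mathbb{Z}_{\ge0}\to\mathbb{Z}$ satisfy \eqref{poly}. Consider the conditions:
\begin{enumerate}[{\rm (i)}]
\item $H$ is realizable.
\item The sequence $D_H(n)\big/\binom{n+d-2}{d-2}$ is convex, $\rme_2\ge u$, $\mu\ge0$, and
\[
\binom{\mu+1}{2}\ge\rme_0+dH(0)-H(1).
\]
\end{enumerate}
Then {\rm (i)} implies {\rm (ii)}, and {\rm (ii)} implies that $qH$ is realizable for some integer $q>0$. If $d=2$, then {\rm (i)} and {\rm (ii)} are equivalent.
\end{theorem}

The sequence in (ii) tends to $0$, so convexity makes it non-increasing and non-negative. The non-negativity of its initial term is the inequality of Fact \ref{Kum}. For $d=2$, the convexity also follows from Huneke's fundamental lemma \cite[Lemma 2.4]{H}.

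The third result extends the equality case of Fact \ref{Kum} to the higher coefficients.

\begin{theorem}\label{thm3}
Suppose that $I^3=QI^2$, that $3\le i\le d$, and that $\rme_j=0$ for $3\le j<i$. Then
\[
0\le(-1)^i\rme_i\le\binom{\delta+i-2}{i-1}.
\]
The upper bound is attained for every $\delta\ge0$. If it is attained and $\delta>0$, then $\depth\calG(I)=d-i+1$ and
\[
\sum_{n\ge0}D_H(n)z^n=\frac{1}{(1-z)^{d-i+1}}\sum_{n=0}^{\delta-1}(\delta-n)\binom{n+i-3}{i-3}z^n.
\]
\end{theorem}

The ring $A$ need not contain a field, and our examples exist over every infinite field. Two questions remain open. For $d\ge3$ we do not determine the least $q$ in Theorem \ref{thm2}; Example \ref{exq} shows that it can exceed $1$. For $d\ge4$ we do not determine the full range of $\rme_4,\dots,\rme_d$.

Section \ref{section2} proves versions of the three theorems for linearly presented modules. Section \ref{section3} transfers them to ideals. It ends with a sharp form of the inequality of \cite{K2} for integrally closed ideals of reduction number three (Theorem \ref{final}).

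\section{Hilbert functions of linearly presented modules}\label{section2}

In this section we work with graded modules only, in the following setting.

\begin{setting}
Let $(\Lambda,\fkm_0)$ be an Artinian local ring with infinite residue field $k$. Let $B=\Lambda[X_1,\dots,X_d]$ and $P=k[X_1,\dots,X_d]$ be standard graded, where $d\ge2$. For a $\Lambda$-module $N$ of finite length, $N[X]$ denotes $N\otimes_\Lambda B$, generated in degree $0$. We write $\rmH^i(-)$ for local cohomology with support in $B_+$, $[M]=\sum_n\ell(M_n)z^n$ for the Hilbert series, and $x_+=\max\{x,0\}$.

Let $C$ be a {\it linearly presented} module, that is, $C=B^m/U$ with $U=BU_1$. Define integers $c_j=c_j(C)$ by $\ell(C_n)=\sum_{j=0}^{d-1}c_j\binom{n+d-1-j}{d-1-j}$ for $n\gg0$, and set
\begin{gather*}
D_C(n)=\ell(C_n)-c_0\binom{n+d-1}{d-1}-c_1\binom{n+d-2}{d-2}\qquad(n\ge0),\\
\delta(C)=D_C(0),\qquad \kappa(C)=\ell(U_1)-c_1-\delta(C).
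\end{gather*}
\end{setting}

\begin{rem}\label{basic}
\begin{enumerate}[{\rm (a)}]
\item $N[X]$ has a finite filtration with quotients $P$. Hence $\rmH^i(N[X])=0$ for $i<d$, and its non-zero submodules have dimension $d$.
\item $c_1(C)\ge0$. Indeed, $C$ has a filtration with quotients of the form $P/\fka$. We have $c_1(P)=0$, and for $\fka\ne0$ we have $c_0(P/\fka)=0$, whence $c_1(P/\fka)\ge0$.
\item Let $d\ge3$. After a linear change of variables, $0:_CX_d$ has finite length. The module $\ol C=C/X_dC$ is linearly presented in $d-1$ variables, and $(1-z)[C]=[\ol C]-z[0:_CX_d]$. Therefore $c_j(\ol C)=c_j(C)$ for $j\le d-2$, $\delta(\ol C)=\delta(C)$, $\kappa(\ol C)\le\kappa(C)$, and
\begin{equation}\label{cut}
D_C(n)=\sum_{j=0}^nD_{\ol C}(j)-\sum_{j=0}^{n-1}\ell\big((0:_CX_d)_j\big).
\end{equation}
\end{enumerate}
\end{rem}

We need two complexes of the Eagon--Northcott family.

\begin{fact}{\rm (\cite[Theorem A2.10]{E})}\label{EN}
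Let $b\ge1$, and let $\phi\colon F=B(-1)^{b+d-1}\to G=B^b$ be a graded map whose ideal of maximal minors has grade $d$. Then $\Ker\phi$ is generated in degree $b+1$, and the natural sequence
\[
\textstyle\bigwedge^2F\to F\otimes G\to\Sym^2G\to\Sym^2(\Coker\phi)\to0
\]
is exact.
\end{fact}

If $\Lambda=k$, the first assertion gives $\dim_k(\Coker\phi)_n=b\binom{n+d-1}{d-1}-(b+d-1)\binom{n+d-2}{d-1}$ for $n\le b$. This vanishes at $n=b$, and hence
\begin{equation}\label{BR}
\dim_k(\Coker\phi)_n=(b-n)_+\binom{n+d-2}{d-2}\qquad(n\ge0).
\end{equation}

For $b\ge1$ and $2\le s\le d$, let $T_{b,s}$ be the $b\times(b+s-1)$ matrix whose $(i,j)$ entry is $X_{j-i+1}$ if $1\le j-i+1\le s$, and $0$ otherwise. Its maximal minors generate $(X_1,\dots,X_s)^b$. To see this, give $X_j$ the weight $j^2$. The diagonal term of each maximal minor is then its only term of least weight, and each monomial of degree $b$ in $X_1,\dots,X_s$ is the diagonal term of exactly one minor. Let $M_{b,s}$ be the cokernel of $T_{b,s}$ over $P$, and put $M_{0,s}=0$. By \eqref{BR} in $s$ variables,
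\begin{equation}\label{Mbs}
[M_{b,s}]=\frac{1}{(1-z)^{d-s}}\sum_{n=0}^{b-1}(b-n)\binom{n+s-2}{s-2}z^n.
\end{equation}
The sum in \eqref{Mbs} takes the value $\binom{b+s-1}{s}$ at $z=1$.

Over a field, the next theorem can also be deduced from Boij--S\"oderberg theory. Together with Proposition \ref{cone}, it is a second-order analogue of the description by Boij and Smith \cite{BS} of the cone of Hilbert functions of modules generated in degree zero. The idea of pairing a module with a pure resolution is adapted from Eisenbud and Schreyer \cite{ES}.

\begin{theorem}\label{convex}
The sequence $D_C(n)\big/\binom{n+d-2}{d-2}$ is convex, non-increasing and non-negative.
\end{theorem}

\begin{proof}
For a function $h$ and $n\ge1$, put
\[
\nabla h(n)=(n+d-1)(n+d-2)h(n-1)-2n(n+d-1)h(n)+n(n+1)h(n+1).
\]
This is $n(n+d-1)\binom{n+d-2}{d-2}$ times the second difference at $n$ of $h(n)/\binom{n+d-2}{d-2}$.

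Fix $n\ge1$, apply Fact \ref{EN} to $\phi=T_{n,d}$ over $B$, and set $W=\Sym^2(\Coker\phi)$. The module $W$ is generated in degree $0$ and is killed by the maximal minors of $\phi$, so $W_n=0$. Since $C$ is linearly presented, $\Tor_1^B(C,W)$ is a subquotient of a direct sum of copies of $W(-1)$. Thus $\Tor_1^B(C,W)_{n+1}=0$. Computing this module from Fact \ref{EN}, we find that
\[
C_{n-1}^{\oplus\binom{n+d-1}{2}}\to C_n^{\oplus n(n+d-1)}\to C_{n+1}^{\oplus\binom{n+1}{2}}
\]
is exact in the middle. Hence $\nabla h(n)\ge0$ for $h(j)=\ell(C_j)$. The sequences $h(n)/\binom{n+d-2}{d-2}$ and $D_C(n)/\binom{n+d-2}{d-2}$ differ by an affine function of $n$, so the latter is convex. As it tends to $0$, the other assertions follow.
\end{proof}

\begin{proposition}\label{cone}
Let $D\colon\mathbb{Z}_{\ge0}\to\mathbb{Z}$ be eventually a polynomial of degree $\le d-3$ {\rm (}eventually zero if $d=2${\rm )}. Suppose that $D(n)/\binom{n+d-2}{d-2}$ is convex. Then, for some integer $q>0$, $qD$ is the Hilbert function of a finite direct sum of modules $M_{b,s}$. If $d=2$, one can take $q=1$.
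\end{proposition}

\begin{proof}
The polynomial $p_D=(1-z)^d\sum_nD(n)z^n$ is divisible by $(1-z)^2$, so it is determined by its second derivative $p_D''$. Comparing coefficients gives
\begin{equation}\label{second}
\frac{p_D''}{(1-z)^{d-2}}=\sum_{n\ge1}\nabla D(n)z^{n-1}.
\end{equation}
By \eqref{Mbs}, the polynomial $p_{b,s}=(1-z)^d[M_{b,s}]$ does not depend on $d$. The second difference of $(b-n)_+$ is $1$ at $n=b$ and $0$ elsewhere. So \eqref{second} for $d=s$ shows that $p_{b,s}''$ is a positive multiple of $z^{b-1}(1-z)^{s-2}$. It therefore suffices to write \eqref{second} as a non-negative rational combination of the series $z^j/(1-z)^i$ with $j\ge0$ and $0\le i\le d-2$.

The coefficients of \eqref{second} are non-negative, and for large $n$ the coefficient of $z^n$ is a polynomial $g(n)$ of degree $\le d-3$. For $t\gg0$, all forward differences $\Delta^ig(t)$ are non-negative, and
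\[
\sum_{n\ge t}g(n)z^n=\sum_{i=0}^{d-3}\Delta^ig(t)\frac{z^{t+i}}{(1-z)^{i+1}}.
\]
Adding the terms of degree $<t$ gives the required expression. If $d=2$, then
\[
D(n)=\sum_{b\ge1}\big(D(b-1)-2D(b)+D(b+1)\big)(b-n)_+,
\]
and the coefficients are non-negative integers.
\end{proof}

The next theorem gives restrictions that disappear after taking multiples. Gaps of a similar kind occur for the Chern classes of globally generated rank two bundles on $\mathbb{P}^2$; see Ellia \cite{El}.

\begin{theorem}\label{gap}
Let $d\ge3$, $\delta=\delta(C)$ and $\gamma=c_2(C)$. Then $\gamma\ge0$, $\delta\ge\varphi(\gamma)$, and $\kappa(C)\ge\varepsilon(\delta,\gamma)$.
\end{theorem}

\begin{proof}
By Remark \ref{basic}(c), we may assume that $d=3$. Put $\kappa=\kappa(C)$, and define $K$ by the exact sequence
\[
0\to K\to U_1[X]\to B(1)^m\to C(1)\to0.
\]
Since $\ell(C_0)=c_0+c_1+\delta$, the Hilbert polynomial of $K$ is
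\begin{equation}\label{PK}
\kappa\binom{n+2}{2}-\delta(n+2)+\gamma.
\end{equation}
If $K=0$, then $\kappa=\delta=\gamma=0$. So assume that $K\ne0$; then $\kappa\ge1$.

By Remark \ref{basic}(a), $\rmH^0(K)=\rmH^1(K)=0$ and $\rmH^2(K)\cong\rmH^0(C)(1)$. In particular, $\rmH^2(K)_{-2}=0=K_{-2}$. We use the Grothendieck--Serre formula \cite[Theorem 4.4.3]{BH}, which passes from $k$ to $\Lambda$ by additivity. In degree $-2$ it gives
\[
\gamma=\ell(\rmH^3(K)_{-2})\ge0.
\]

Let $E$ be the injective hull of $k$ over $\Lambda$. By graded local duality \cite[Theorem 3.6.19]{BH}, $\rmH^3(K)_{j-3}\ne0$ if and only if there is a non-zero map $K\to E[X](-j)$ of degree zero. Let $\beta$ be the largest such $j$. We have $\beta\ge0$, because $U_1$ embeds in a direct sum of copies of $E$. Choose a non-zero map $K\to E[X](-\beta)$ that is killed by $\fkm_0$. It yields an exact sequence
\[
0\to K'\to K\to\fka(-\beta)\to0,
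\]
where $\fka\ne0$ is a graded ideal of $P$. By the maximality of $\beta$, the elements of $\fka$ have no common factor of positive degree, so $\dim P/\fka\le1$. Hence $\rmH^3(K)$ surjects onto $\rmH^3(\fka(-\beta))\cong\rmH^3(P(-\beta))$, and
\begin{equation}\label{low}
\gamma\ge\binom{\beta+1}{2}.
\end{equation}

For an upper bound, choose the variables so that $P/(\fka,X_3)$ has finite length, and let a bar denote $-\otimes_BB/X_3B$. The element $X_3$ is regular on $K/K'$ and on $U_1[X]/K$, hence on $U_1[X]/K'$. Thus
\[
0\to\ol{K'}\to\ol K\to\ol{\fka}(-\beta)\to0
\]
is exact, and $\ol{K'}$ embeds in $U_1[X_1,X_2]$. The map $\ol\fka\to k[X_1,X_2]$ has kernel and cokernel of finite length. By \eqref{PK}, the Hilbert polynomial of $\ol{K'}$ is therefore $(\kappa-1)(n+1)-(\delta-\beta)$.

By Remark \ref{basic}(a), $\ol{K'}$ has a filtration whose quotients are non-zero graded ideals of $k[X_1,X_2]$. The $i$th of these has finite colength in a principal ideal generated in some degree $b_i\ge0$. Comparing Hilbert polynomials, we see that there are $\kappa-1$ quotients and that $\sum_ib_i=\delta-\beta$. In particular, $\beta\le\delta$, with equality if $\kappa=1$. Since $\rmH^2(k[X_1,X_2](-j))_{n-1}$ has dimension $(j-n)_+$, we obtain
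\[
\ell(\rmH^2(\ol K)_{n-1})\le(\beta-n)_++\sum_i(b_i-n)_+\le(\beta-n)_++(\delta-\beta-n)_+\qquad(n\ge0).
\]
The sequences $\rmH^2(\ol K)_{n-1}\to\rmH^3(K)_{n-2}\to\rmH^3(K)_{n-1}$ are exact, and $\rmH^3(K)_{\beta-2}=0$. Summing over $0\le n<\beta$ gives $\gamma\le\Sigma(\beta)$, where
\[
\Sigma(j)=\sum_{n=0}^{j-1}\max\{j-n,\ \delta-2n\}=\binom{j+1}{2}+\sum_{n=0}^{j-1}(\delta-j-n)_+.
\]
The first expression shows that $\Sigma$ is non-decreasing. The second shows that
\[
\Sigma(j)\le\binom{j+1}{2}+\binom{\delta-j+1}{2}\le\binom{\delta+1}{2}\qquad(0\le j\le\delta).
\]

Now write $\gamma=\binom{b+1}{2}+r$ with $0\le r\le b$. Then $\beta\le b$ by \eqref{low}, and $b\le\delta$ because $\gamma\le\Sigma(\beta)\le\binom{\delta+1}{2}$. From $\gamma\le\Sigma(\beta)\le\Sigma(b)$ we get $r\le\binom{\delta-b+1}{2}$, which means that $\delta\ge\varphi(\gamma)$. Finally, if $\kappa=1$, then $\beta=\delta$, so $\gamma=\binom{\delta+1}{2}$ by \eqref{low}. This proves $\kappa\ge\varepsilon(\delta,\gamma)$.
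\end{proof}

To show that Theorem \ref{gap} is optimal, we use a standard general position argument.

\begin{lemma}\label{general}
Let $U=PU_1\subseteq P^b$ with $b\ge1$ and $\dim P^b/U\le1$. Suppose that every stalk of the sheaf $\widetilde U$ on $\mathbb{P}^{d-1}$ is generated by $b+d-1$ elements. Then $b+d-1$ general elements of $U_1$ generate a submodule of finite colength in $U$.
\end{lemma}

\begin{proof}
As $k$ is infinite, we may assume that it is algebraically closed. The space $U_1$ surjects onto each fibre of $\widetilde U(1)$. Outside a finite set the fibre has dimension $b$, so the tuples in $U_1^{b+d-1}$ that fail to span it form a closed set of codimension $d$. These sets vary in a family of dimension $d-1$, so their union is not dense. At each of the remaining points, the failing tuples form a proper closed subset.
\end{proof}

\begin{proposition}\label{sharp}
Let $d\ge3$, $\gamma\ge0$ and $\delta\ge\varphi(\gamma)$. Then there is a linearly presented module $M=P^\delta/U$ with $c_0(M)=c_1(M)=0$, $c_2(M)=\gamma$, and $\dim_kU_1\le\delta+\varepsilon(\delta,\gamma)$.
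\end{proposition}

\begin{proof}
Adjoining variables does not change these numbers, so let $P=k[X,Y,Z]$. If $\gamma=\binom{\delta+1}{2}$, take $M_{\delta,2}$. Otherwise $\varepsilon(\delta,\gamma)=2$. Write $\gamma=\binom{b+1}{2}+r$ with $0\le r\le b$, and let $\varphi(\gamma)=a+b$. We first construct a linearly presented module $M^0$ of dimension $\le1$ with $c_2(M^0)=\gamma$, having $a+b$ generators and at most $a+b+2$ relations.

If $r=0$, let $M^0=M_{b,2}$. If $r>0$, then $r=\binom a2+t$ with $1\le t\le a\le b$. Let $M^0$ have generators $g_1,\dots,g_a,f_1,\dots,f_b$ and relations
\begin{align*}
Yg_{i+1}&=Xg_i\quad(0\le i\le a),\\
Yf_{i+1}&=Zf_i\quad(0\le i\le b,\ i\ne t-1),\qquad Yf_t+Yg_a=Zf_{t-1},
\end{align*}
where $g_0=g_{a+1}=f_0=f_{b+1}=0$. Let $N$ be the $k[X,Y]$-module defined by the first line. Up to a change of variables, $N[Z]$ is $M_{a,2}$, and the cokernel of $N[Z]\to M^0$ is $M_{b,2}$. These two modules are supported on $\fkp=(X,Y)$ and $\fkq=(Y,Z)$, respectively. Hence $\dim M^0\le1$ and
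\[
c_2(M^0)=\ell(M^0_\fkp)+\ell(M^0_\fkq)=\ell(M^0_\fkp)+\binom{b+1}{2}.
\]
At $\fkp$ the element $Z$ is a unit. The relations of the second line with $i=b,\dots,1$ eliminate the $f_i$: they give $f_i=0$ for $i\ge t$ and $f_i=(Y/Z)^{t-i}g_a$ for $1\le i<t$. The relation with $i=0$ then becomes $Y^tg_a=0$. Thus $\ell(M^0_\fkp)=\dim_kN/k[X,Y]Y^tg_a$.

In $N$ we have $Xg_a=0$, and $Y^ag_a=0$ by \eqref{BR}. The map $g_i\mapsto X^{i-a}Y^{1-i}$ to the module of inverse polynomials shows that $Y^{a-1}g_a\ne0$. Therefore $\ell(M^0_\fkp)=\binom{a+1}{2}-(a-t)=r$, as required.

Now write $M^0\oplus(P/(X,Y,Z))^{\delta-a-b}=P^\delta/U'$. Each stalk of $\widetilde{U'}$ is generated by $(a+b+2)+(\delta-a-b)=\delta+2$ elements. By Lemma \ref{general}, we may take for $U$ the submodule generated by $\delta+2$ general elements of $U'_1$.
\end{proof}

We turn to the higher coefficients.

\begin{lemma}\label{finite}
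Suppose that $D_C(n)=0$ for $n\gg0$, and put $\delta=\delta(C)$. Then
\[
D_C(n)=\ell(\rmH^0(C)_n)\le(\delta-n)_+\binom{n+d-2}{d-2}\qquad(n\ge0).
\]
\end{lemma}

\begin{proof}
Put $L=\rmH^0(C)$. We prove the equality by induction on $d$. Let $d=2$. Then $\rmH^1(C)$ embeds in $\rmH^2(U)$. Since $U$ and $C$ are generated in degrees $1$ and $0$, both $\rmH^2(U)$ and $\rmH^2(C)$ vanish in degrees $\ge0$. The Grothendieck--Serre formula gives the equality.

Let $d\ge3$, and take $X_d$ as in Remark \ref{basic}(c). It is regular on $C/L$, and $(C/L)/X_d(C/L)$ surjects onto $\ol C/\rmH^0(\ol C)$ with a kernel $L'$ of finite length. By induction,
\[
[C/L]=\frac{c_0}{(1-z)^d}+\frac{c_1}{(1-z)^{d-1}}+\frac{[L']}{1-z}.
\]
Thus $D_C(n)=\ell(L')$ for $n\gg0$. Hence $L'=0$, and the equality follows.

Write $L=U^*/U$ with $U^*\subseteq B^m$. By the equality, $[U^*]=(\delta+c_1z)/(1-z)^d$. So $N=U^*_0$ has length $\delta$, we have $BN=N[X]$, and $V=U^*/BN$ has Hilbert series $c_1z/(1-z)^d$. Let $N'\subseteq V_1$ be the image of $U_1$; then $\ell(N')\le c_1$. The natural map $\theta\colon N'[X](-1)\to V$ has a cokernel of finite length. Comparing multiplicities gives $\ell(N')=c_1$ and $\dim\Ker\theta<d$. Hence $\theta$ is injective by Remark \ref{basic}(a), and it is bijective because the Hilbert series agree.

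It follows that $U^*=U+BN$, and that $U\cap BN$ is generated by the kernel of $U_1\to N'$. So $L$ is the quotient of $N[X]$ by a submodule generated in degree $1$. Consequently, $L/\fkm_0L$ is a linearly presented $P$-module of finite length with at most $\delta$ generators. By Lemma \ref{general} and \eqref{BR}, it vanishes in degrees $\ge\delta$. By Nakayama's lemma, so does $L$. Thus the convex sequence of Theorem \ref{convex} equals $\delta$ at $n=0$ and vanishes for $n\ge\delta$, so it is at most $(\delta-n)_+$.
\end{proof}

\begin{theorem}\label{higher}
Let $2\le s\le d-1$ and $\delta=\delta(C)$. Suppose that $c_j(C)=0$ for $2\le j<s$. Then $0\le c_s(C)\le\binom{\delta+s-1}{s}$. If the upper bound is attained and $\delta>0$, then $\depth C=d-s$ and $D_C$ is the Hilbert function of $M_{\delta,s}$.
\end{theorem}

\begin{proof}
The lower bound holds because $D_C\ge0$. Put $C^{(d)}=C$ and $C^{(j-1)}=C^{(j)}/X_jC^{(j)}$ for $j=d,\dots,s+1$, choosing each $X_j$ as in Remark \ref{basic}(c). Then $D_{C^{(s)}}$ is eventually $0$, and $D_{C^{(s+1)}}$ is eventually $c_s(C)$. By \eqref{cut} and Lemma \ref{finite},
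\[
c_s(C)=\sum_{n\ge0}D_{C^{(s)}}(n)-\ell(0:_{C^{(s+1)}}X_{s+1})\le\sum_{n\ge0}(\delta-n)_+\binom{n+s-2}{s-2}=\binom{\delta+s-1}{s}.
\]
Suppose that equality holds and $\delta>0$. Then $D_{C^{(s)}}(n)=(\delta-n)_+\binom{n+s-2}{s-2}$ and $\rmH^0(C^{(s+1)})=0$, while $\rmH^0(C^{(s)})\ne0$ by Lemma \ref{finite}. If $\rmH^0(C^{(j-1)})=0$, then $\rmH^0(C^{(j)})=X_j\rmH^0(C^{(j)})$, so $\rmH^0(C^{(j)})=0$. Hence $X_d,\dots,X_{s+1}$ is a maximal regular sequence on $C$. The formula for $D_C$ follows from \eqref{cut} and \eqref{Mbs}.
\end{proof}

\section{Application to ideals of reduction number two}\label{section3}

Let $A$, $I$ and $Q$ be as in Section \ref{section1}. When $A$ has a coefficient field, the link between reduction number two and linear matrices is given by \cite[Corollaries 2.9 and 4.2]{K3}. The next lemma provides such a link in any $A$. We state it for a pair of ideals in order to use it again in Theorem \ref{final}.

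\begin{lemma}\label{pair}
Let $J$ and $J'$ be ideals with $Q\subseteq J\subseteq\fkm$ and $QJ\subseteq J'$. Put $H(0)=\ell_A(A/J)$ and $H(n)=\ell_A(A/Q^{n-1}J')$ for $n\ge1$. Let
\[
B=\bigoplus_{n\ge0}Q^n/JQ^n\cong(A/J)[X_1,\dots,X_d],\qquad U_1=(Q\cap J')/QJ,\qquad C=B/BU_1,
\]
and $w=\ell_A((J'+Q)/Q)$. Then $H$ satisfies \eqref{poly} with
\[
\rme_0=\ell_A(A/Q),\quad\rme_1=\rme_0+w-c_0(C),\quad\rme_2=w+c_1(C),\quad(-1)^i\rme_i=c_{i-1}(C)\ \ (i\ge3),
\]
and $D_H=D_C$.
\end{lemma}

\begin{proof}
Let $Q=(x_1,\dots,x_d)$ and $n\ge1$. Since the $x_i$ form a regular sequence, $\sum_{|\alpha|=n-1}a_\alpha x^\alpha$ lies in $Q^n$ if and only if all $a_\alpha$ lie in $Q$ (\cite[Theorem 1.1.8]{BH}). Hence
\begin{equation}\label{qr}
Q^n\cap Q^{n-1}J'=Q^{n-1}(Q\cap J'),\qquad (Q^{n-1}J'+Q^n)/Q^n\cong\big((J'+Q)/Q\big)[X]_{n-1}.
\end{equation}
The first equality says that $C_n=Q^n/(Q^n\cap Q^{n-1}J')$. Therefore
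\begin{equation}\label{formula}
H(n)=\ell_A(A/Q)\binom{n+d-1}{d}-w\binom{n+d-2}{d-1}+\ell_A(C_n).
\end{equation}
This also holds for $n=0$. The assertions now follow from Pascal's rule.
\end{proof}

\begin{proposition}\label{nec}
Suppose that $I^3=QI^2$, and apply Lemma \ref{pair} to $(J,J')=(I,I^2)$, so that $H$ is the Hilbert function of $I$. Then $\rme_2\ge u$, $\mu\ge0$, and
\[
\rme_0+dH(0)-H(1)=\ell_A(I^2/QI)=\rme_2+\delta+\kappa(C)\le\binom{\mu+1}{2}.
\]
\end{proposition}

\begin{proof}
Since $C_n=Q^n/(Q^n\cap I^{n+1})$, the ring $C$ is a subring of $\calG(I)$ over which $\calG(I)$ is finite. So $\dim C=d$ and $c_0(C)\ge1$, whence $w\ge u$. By Remark \ref{basic}(b), $\rme_2\ge w\ge u$. The first displayed equality follows from $\ell_A(A/QI)=\rme_0+dH(0)$, and the second from $\ell_A(I^2/QI)=w+\ell_A(U_1)$.

The module $N=I/(I^2+Q)$ has length $\nu=\rme_0-H(0)-w$, so $0\le\nu\le\mu$. As $I(I^2+Q)=QI$, multiplication induces a surjection $\Sym^2N\to I^2/QI$. Choose generators $y_1,\dots,y_\nu$ of $N$ with $\fkm y_i\subseteq\sum_{j<i}Ay_j$. The products $y_iy_j$ with $i\le j$, ordered by $i+j$, give a filtration of $\Sym^2N$ with quotients of length $\le1$. Hence $\ell_A(I^2/QI)\le\binom{\nu+1}{2}\le\binom{\mu+1}{2}$.
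\end{proof}

The following construction is a variant of \cite[Theorem 4.1]{K3}. There, each relation is the square of a new variable. Here we use all products of the new variables, which lets us reach the bound in Proposition \ref{nec}.

\begin{proposition}\label{real}
Let $k$ be an infinite field, and let $H\colon\mathbb{Z}_{\ge0}\to\mathbb{Z}$ satisfy \eqref{poly}. Suppose that $D_H$ is the Hilbert function of a linearly presented module $M'$ over $P=k[X_1,\dots,X_d]$. Suppose also that there is an integer $w$ with
\[
u\le w\le\rme_2,\qquad\nu:=\rme_0-H(0)-w\ge0,\qquad v:=\rme_0+dH(0)-H(1)\le\binom{\nu+1}{2}.
\]
Then $H$ is realizable.
\end{proposition}

\begin{proof}
Let $M=P^{\rme_0-\rme_1+w-1}\oplus(P/X_1P)^{\rme_2-w}\oplus M'$, and write $M=P^m/PU_1$. By Pascal's rule,
\begin{equation}\label{target}
H(n)=\rme_0\binom{n+d-1}{d}-w\binom{n+d-2}{d-1}+\binom{n+d-1}{d-1}+\dim_kM_n.
\end{equation}
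Taking $n=0,1$ gives $m=H(0)-1$ and $\dim_kU_1=dm-\dim_kM_1=v-w$.

Let $R=k[[X_1,\dots,X_d]]$ with maximal ideal $\fkn$, and put $\fkn^j=R$ for $j\le0$. Set
\[
V=R^\nu,\qquad W=R^m\oplus R^w,\qquad W_0=RU_1\oplus R^w\subseteq W.
\]
Since $W_0$ is generated by $v$ elements, there is a surjection $\Sym^2_RV\to W_0$. Make $A=R\oplus V\oplus W$ a commutative $R$-algebra by using this map as the product on $V$ and setting $VW=W^2=0$. The product is associative, because all triple products in $V\oplus W$ vanish. The ring $A$ is local and $R$-free of finite rank, hence Cohen--Macaulay of dimension $d$.

Put $Q=\fkn A$ and $I=Q+VA$. Then
\begin{equation}\label{powers}
I^{n+1}=\fkn^{n+1}\oplus\fkn^nV\oplus(\fkn^{n+1}W+\fkn^{n-1}W_0)\qquad(n\ge0).
\end{equation}
In particular, $I^3=QI^2$. As $U_1$ consists of linear forms, \eqref{powers} gives
\[
\ell_A(A/I^{n+1})=\binom{n+d}{d}+(\nu+m)\binom{n+d-1}{d}+w\binom{n+d-2}{d}+\dim_kM_n.
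\]
This agrees with \eqref{target}, since $1+\nu+m+w=\rme_0$.
\end{proof}

Note that, by the definition of $D_H$,
\begin{equation}\label{v}
v=\rme_2+dD_H(0)-D_H(1).
\end{equation}
Thus $v-\rme_2$ is the minimal number of relations of $M'$. We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $I^3=QI^2$, and let $C$ be as in Proposition \ref{nec}. Then $\delta=\delta(C)$ and $-\rme_3=c_2(C)$. So Theorem \ref{gap} and Proposition \ref{nec} give (a) and the necessity in (b).

Conversely, given a tuple satisfying the conditions in (b), take the module $M'$ provided by Proposition \ref{sharp} for $\delta$ and $\gamma=-\rme_3$. Let $H$ be the function with the given $\rme_0,\rme_1,\rme_2$ and with $D_H(n)=\dim_kM'_n$. It has the prescribed $H(0)$ and $\rme_3$. By \eqref{v}, $v\le\rme_2+\delta+\varepsilon(\delta,\gamma)\le\binom{\mu+1}{2}$. Hence Proposition \ref{real} applies with $w=u$.
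\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The implication (i) $\Rightarrow$ (ii) follows from Lemma \ref{pair}, Theorem \ref{convex} and Proposition \ref{nec}. Assume (ii), and choose $q$ for $D_H$ by Proposition \ref{cone}, with $q=1$ if $d=2$. We have
\[
\max\{0,q\rme_1-q\rme_0+1\}\le qu\le q\rme_2\qquad\text{and}\qquad q\binom{\mu+1}{2}\le\binom{q\mu+1}{2}.
\]
So Proposition \ref{real} applies to $qH$, with $w=qu$ and $\nu=q\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $C=B/U$ be as in Proposition \ref{nec}. The inequalities and the formula for $D_H$ follow from Theorem \ref{higher} with $s=i-1$. To attain the upper bound, apply Proposition \ref{real} with $M'=M_{\delta,i-1}$, $w=\rme_2=0$, and $\rme_1=\rme_0-1\gg0$.

Suppose that the bound is attained and $\delta>0$. Then $\depth C=d-i+1\le d-2$, so $\depth U=d-i+2<d$. Let $S=\bigoplus_{n\ge1}I^{n+1}/Q^nI$ be the Sally module. By \eqref{qr}, there is an exact sequence
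\[
0\to U\to S\to\big((I^2+Q)/Q\big)[X](-1)\to0
\]
of modules over the Rees algebra of $Q$. The last term is zero or has depth $d$, so $\depth S=d-i+2$. If $S\ne0$ and $\depth S<d$, then $\depth\calG(I)=\depth S-1$ by \cite[Proposition 2.2]{GNO}. Hence $\depth\calG(I)=d-i+1$.
\end{proof}

\begin{ex}\label{exq}
Let $d=3$, and let $H(n)=20\binom{n+3}{3}-10\binom{n+2}{2}+D(n)$, where $D$ takes the values $3,5,6,6,5,5,5,\dots$. Then $H$ satisfies condition (ii) of Theorem \ref{thm2}, but it is not realizable.
\end{ex}

\begin{proof}
The sequence $D(n)/(n+1)$ is $3,\frac52,2,\frac32,1,\frac56,\frac57,\dots$, which is convex. Moreover, $u=\rme_2=0$, $\mu=7$, and $\rme_0+3H(0)-H(1)=4$. On the other hand, $\delta=3<4=\varphi(5)=\varphi(-\rme_3)$, so Theorem \ref{thm1} excludes $H$.
\end{proof}

Finally, we consider integrally closed ideals of reduction number at most three. In the next theorem, the inequality $\delta'\ge0$ is due to Kumashiro \cite[Theorem 3.12]{K2}, and $\gamma'\ge0$ is due to Saloni and Yadav \cite[Theorem 1.2]{SY}.

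\begin{theorem}\label{final}
Suppose that $d\ge3$, that $I$ is integrally closed, and that $I^4=QI^3$. Put
\[
\sigma=\rme_1-\rme_0+\ell_A(A/I),\qquad\delta'=2\sigma-\rme_2-\ell_A(I^2/QI),\qquad\gamma'=\rme_2-\rme_3-\sigma.
\]
Then $\gamma'\ge0$ and $\delta'\ge\varphi(\gamma')$, that is,
\[
\ell_A(A/I)\ge\rme_0-\rme_1+\frac{\ell_A(I^2/QI)+\rme_2+\varphi(\gamma')}{2}.
\]
Every pair of integers $(\delta',\gamma')$ satisfying these two inequalities occurs with $I=\fkm$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{pair} to $(J,J')=(I^2+Q,\ I^3+Q^2)$. The resulting function is $H'(n)=\ell_A(A/(I^{n+2}+Q^{n+1}))$; let $\rme'_i$ be its coefficients. Itoh's theorem \cite[Theorem 1]{I} states that $Q^n\cap\ol{Q^{n+1}}=Q^n\ol Q$ for all $n\ge1$, where the bar now denotes integral closure. Hence $Q^n\cap I^{n+1}=Q^nI$. It follows that $H'(0)=\rme_0-\ell_A(I^2/QI)$ and
\[
\sum_{n\ge0}\ell_A(A/I^{n+1})z^n=\frac{\ell_A(A/I)}{(1-z)^d}+z\sum_{n\ge0}H'(n)z^n.
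\]
Comparing the poles at $z=1$ gives $\rme_0'=\rme_0$, $\rme_1'=\sigma$, $\rme'_2=\rme_2-\sigma$, and $\rme_3'=-\gamma'$. Thus $D_{H'}(0)=\delta'$, and Theorem \ref{gap} yields the inequalities.

Conversely, let $\gamma'\ge0$ and $\delta'\ge\varphi(\gamma')$. As in the proof of Theorem \ref{thm1}, Proposition \ref{real} realizes a function $H$ with $\delta=\delta'$ and $\rme_3=-\gamma'$. Keep $R$, $W$ and $W_0$ from that construction. Choose a free $R$-module $V$ of finite rank with a surjection $\Sym^3V\to W_0$. Let $A=R\oplus V\oplus\Sym^2V\oplus W$ be the graded $R$-algebra, concentrated in degrees $0,\dots,3$, whose products into degree $3$ are given by this surjection. Its maximal ideal satisfies
\[
\fkm^j=\fkn^j\oplus\fkn^{j-1}V\oplus\fkn^{j-2}\Sym^2V\oplus(\fkn^{j-1}W+\fkn^{j-3}W_0)\qquad(j\ge1).
\]
So $\fkm^4=Q\fkm^3$ for $Q=\fkn A$. Comparison with \eqref{powers} shows that $H'-H$ is a linear combination of $\binom{n+d}{d}$ and $\binom{n+d-1}{d}$. Hence $D_{H'}=D_H$, and $\fkm$ has the prescribed invariants.
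\end{proof}

\end{document}
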